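\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{asp}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp rates and superconvergence in the weak approximation\\ of an elliptic inverse problem}
\author{Claude}
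\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fourier truncation of the Bayesian inverse problem for Darcy flow on the torus $\TT^d$, $d\le3$, with prior $\mathcal N(0,(-\Delta)^{-s})$ on the log permeability. Dashti and Stuart proved that truncation at frequency $N$ changes the posterior mean and covariance of the pressure by $O(N^{-t})$ for every $t<s-d/2$. Later work on weak errors suggests that the true exponent is twice as large, namely $2s-d$.

We confirm this for $d=1,3$ by computing the leading term of the error. In the plane it is false: for sufficiently regular forcing the error is $O(N^{-2s})$, two orders smaller. In three dimensions the same two orders are gained by adding to the truncated field one deterministic constant, which depends only on the prior. The results hold for every $s>d/2$, for pointwise observations as well as bounded functionals on $H^1$, and without logarithmic loss. Lower bounds show that the rates cannot be improved.
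\end{abstract}

\section{Introduction}\label{sec:intro}

Computation with a log normal permeability usually starts by truncating its Karhunen--Lo\`eve expansion, and the resulting bias determines how many random variables must be kept. For the forward problem, Charrier \cite{Ch} and Charrier and Debussche \cite{CD} proved weak error bounds of twice the strong order; see also \cite{GKN}. Guth and Kaarnioja \cite{GK1} obtained bounds of this type for general smooth integrands, and showed in \cite{GK2} that they are attained in two model problems, one in dimension one and one with spatially constant coefficient. Truncation of posterior expectations, for uniform and Besov priors, is analysed in \cite{DGLS,HKS}. All these rates deteriorate as the field becomes rough. Our purpose is to find the sharp rate for the inverse problem of Dashti and Stuart \cite{DS}, who asked whether their weak rate could be improved. It turns out that the doubled order is not the limit.

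The forward model is
\begin{equation}\label{eq:pde}
-\nabla\cdot(\e^u\nabla p)=\nabla\cdot g\quad\text{on }\TT^d=(\R/2\pi\Z)^d,\qquad \int p=0,
\end{equation}
with $d\le3$. A source term $f$, necessarily of zero mean, is absorbed by adding $\nabla\Delta^{-1}f$ to $g$. Integrals over $\TT^d$ are normalized, and $e_k(x)=\e^{ik\cdot x}$. The prior $\mu_0$ is the centred Gaussian measure on real functions of zero mean whose covariance has eigenfunctions $e_k$ and eigenvalues
\[
\lambda_k=\lambda_*|k|^{-2s},\qquad k\in\Z^d\setminus\{0\},\quad s>d/2,
\]
where $\lambda_*>0$ is arbitrary. The data are $y=\cG(u)+\eta$, where $\cG(u)=(l_1(p),\dots,l_K(p))$, $\eta\sim\mathcal N(0,\Gamma)$ with $\Gamma>0$, and the $l_j$ are point evaluations or bounded linear functionals on $H^1$. The posterior is given by
\[
\frac{\mathrm d\mu^y}{\mathrm d\mu_0}(u)\propto\e^{-\Phi(u)},\qquad \Phi(u)=\tfrac12\big|\Gamma^{-1/2}(y-\cG(u))\big|^2;
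\]
see \cite{DS}. We write $\bar p$ and $\cC$ for the mean and covariance of $p$ under $\mu^y$. The mean is measured in $H^1$, and the covariance in the operator norm $\|\cdot\|$ on $H^1$.

Let $P^N$ be the orthogonal projection onto $W^N=\operatorname{span}\{e_k:|k|_\infty\le N\}$, and put $u^N=P^Nu$. Replacing $u$ by $u^N$, both in $\Phi$ and in $p$, gives approximations $\bar p^N$ and $\cC^N$. Theorem 4.2 of \cite{DS} bounds their errors by $CN^{-t}$ for any $t<s-d/2$. The doubled order is that of the discarded variance
\[
\sigma_N^2=\sum_{|k|_\infty>N}\lambda_k\asymp N^{-(2s-d)}.
\]
For example, the summability hypothesis of \cite{GK1} holds here when $s>d$, and the rate given there is any exponent below $2s-d$. We prove the following for all $s>d/2$.
\begin{itemize}
\item[a)] Both errors equal $(\frac1d-\frac12)\sigma_N^2$ times an explicit, generically nonzero quantity, up to $o(\sigma_N^2)$.
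\item[b)] If $d=2$ and $g$ has $\beta\in[0,2]$ derivatives, in the sense of Assumption \ref{a:beta}, both errors are $O(N^{-(2s-2+\beta)})$. For smooth nontrivial forcing and any data, the covariance error has exact order $N^{-2s}$.
\item[c)] If $d=3$, the use of $u^N+c_N$, with a suitable constant $c_N$, gives errors $O(N^{-(2s-3+\beta)})$.
\end{itemize}
The main results are b) and c), whose exponents are optimal for every $\beta$. With regular forcing they exceed $2$, however rough the prior is. Part a) sharpens the familiar doubling argument.

The factor $\frac12-\frac1d$ is that of the Landau--Lifshitz--Matheron formula for effective permeability, and the planar cancellation reflects the duality of Keller, Matheron and Dykhne \cite{Ke,Ma,Dy}. Elimination of high modes is also an established heuristic in upscaling \cite{HATK}. The duality, however, concerns the limit of separated scales, whereas the prior fluctuates on every scale between $1/N$ and $1$. We deal with this by a flow in the cutoff with counterterms, an idea borrowed from renormalization theory \cite{Po}, and by a dilation argument which converts the qualitative cancellation into a sharp estimate.

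In Section \ref{sec:gauss} we derive identities for the weak error which do not depend on the forward model. Section \ref{sec:est} contains deterministic estimates for \eqref{eq:pde}. The two are combined in Section \ref{sec:post}, where the theorems are stated and proved, and we conclude in Section \ref{sec:conc}. An $L^q$ estimate is proved in the Appendix.

\section{Weak approximation under the Gaussian prior}\label{sec:gauss}

Expectation under $\mu_0$ is denoted by $\E$. Fix $0<\alpha<\min\{1,s-d/2\}$ and let $X$ be the closure of the real trigonometric polynomials in $C^\alpha(\TT^d)$. Draws from $\mu_0$ are H\"older continuous with an exponent larger than $\alpha$ \cite[Lemma 6.25]{St}, so $\mu_0(X)=1$. We consider functions of the following kind.

\begin{asp}\label{a:F}
The function $F:X\to\mathbb C$ is smooth, and for each $n\ge0$ there is $C_n$ such that
\[
|D^nF(v)[h_1,\dots,h_n]|\le C_n\e^{C_n\|v\|_X}\prod_j\|h_j\|_\infty.
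\]
\end{asp}

Derivatives are extended complex linearly in the directions $h_j$. Let $D_k$ be the derivative in the direction $e_k$; in particular $D_0$ is the derivative along constants. Let $\cQ$ be the group of $d\times d$ signed permutation matrices, and define the average
\[
\Delta_k=\avg_{Q\in\cQ}D_{Qk}D_{-Qk}.
\]

\subsection{A continuous cutoff}

For $n<t\le n+1$, with $n\ge0$ an integer, put $u^t=u^n+\sqrt{t-n}\,(u^{n+1}-u^n)$. We use the abbreviation
\[
\Sigma_t\,A(k)=\frac12\sum_{|k|_\infty=\lceil t\rceil}\lambda_kA(k).
\]
Since $u^n$ is a conditional expectation of $u$, martingale convergence gives $u^t\to u$ in $X$ almost surely. Jensen's inequality and the Fernique theorem \cite{Bo} give
\begin{equation}\label{eq:fern}
\sup_{t\ge0}\E\,\e^{C\|u^t\|_X}\le\E\,\e^{C\|u\|_X}<\infty\qquad\text{for all }C>0.
\end{equation}

\begin{lemma}\label{l:heat}
Under Assumption \ref{a:F}, for noninteger $t$,
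\begin{equation}\label{eq:heat}
\frac{\mathrm d}{\mathrm dt}\E F(u^t)=\Sigma_t\,\E\Delta_kF(u^t).
\end{equation}
Moreover, with a constant depending on $F$ only through the $C_n$,
\begin{equation}\label{eq:first}
\E F(u)-\E F(u^N)=\frac12\sum_{|k|_\infty>N}\lambda_k\E\Delta_kF(u)+O(\sigma_N^4).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:heat} is the heat equation in the finitely many modes with $|k|_\infty=\lceil t\rceil$, a set which is invariant under $\cQ$. By \eqref{eq:fern} it may be integrated up to $t=\infty$. Applied to $\Delta_kF$, it gives $\E\Delta_kF(u^t)=\E\Delta_kF(u)+O(\sigma_N^2)$ for $t\ge N$, uniformly in $k$. Insert this in \eqref{eq:heat} and integrate over $(N,\infty)$.
\end{proof}

\subsection{An expansion ordered by frequency}\label{ssec:order}

A \emph{chain of order $m\ge0$} is a tuple $\bk=(k_0,\dots,k_m)$ in $\Z^d\setminus\{0\}$ for which $L_j:=|k_j|_\infty$ is nonincreasing. We set $L_{m+1}=1$. For $I\subset[m]=\{1,\dots,m\}$, the chain $\bk_I$ consists of $k_0$ and the $k_j$ with $j\in I$.

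Let $\gamma$ be a real function on chains, bounded on those of each order. It will be chosen in Section \ref{ssec:cancel}, and \emph{it will be zero when $d=2$}. Define
\begin{equation}\label{eq:Y}
Y_\bk=\Delta_{k_0}\cdots\Delta_{k_m}+\sum_{I\subset[m]}\gamma(\bk_I)\,D_0\prod_{j\in[m]\setminus I}\Delta_{k_j}.
\end{equation}
All these derivatives commute. Hence, for $1\le i\le m$,
\begin{equation}\label{eq:split}
Y_\bk=\Delta_{k_i}\cdots\Delta_{k_m}Y_{(k_0,\dots,k_{i-1})}
+\sum_{I\subset[m],\ I\not\subset[i-1]}\gamma(\bk_I)\,D_0\prod_{j\in[m]\setminus I}\Delta_{k_j}.
\end{equation}

Fix a maximal order $m_*\ge1$. For $0\le t\le L_m$ put $\gamma_t(\bk)=\gamma(\bk)$ if $m=m_*$. For $m<m_*$ define $\gamma_t$ by downward recursion, and then define the shifts $c_t$:
\begin{equation}\label{eq:ct}
\gamma_t(\bk)=\gamma(\bk)+\int_0^t\Sigma_{t'}\,\gamma_{t'}(\bk,k)\ud t',\qquad
c_t=-\int_t^\infty\Sigma_{t'}\,\gamma_{t'}(k)\ud t'.
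\end{equation}
Since $\sum\lambda_k<\infty$, these quantities are bounded and $c_t\to0$. Let $Y_{\bk,t}$ be \eqref{eq:Y} with $\gamma_t$ in place of $\gamma$.

\begin{proposition}\label{p:flow}
Let Assumption \ref{a:F} hold. Then
\begin{equation}\label{eq:top}
\E F(u)-\E F(u^N+c_N)=\int_N^\infty\Sigma_t\,\E Y_{k,t}F(u^t+c_t)\ud t.
\end{equation}
If $\bk$ has order $m<m_*$, $c\in\R$ and $0\le t'\le t''\le L_m$, then
\begin{equation}\label{eq:rec}
\Big[\E Y_{\bk,t}F(u^t+c)\Big]_{t=t'}^{t=t''}=\int_{t'}^{t''}\Sigma_t\,\E Y_{(\bk,k),t}F(u^t+c)\ud t.
\end{equation}
\end{proposition}

\begin{proof}
Differentiate $\E F(u^t+c_t)$ and $\E Y_{\bk,t}F(u^t+c)$, using \eqref{eq:heat} and \eqref{eq:ct}. For the second, note that \eqref{eq:split} with $\gamma_t$ in place of $\gamma$ gives $\Sigma_tY_{(\bk,k),t}=\Sigma_t\Delta_kY_{\bk,t}+\partial_tY_{\bk,t}$.
\end{proof}

\section{Estimates on the solution operator}\label{sec:est}

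The aim of this section is to show that $Y_{\bk,t}F$ decays like $L_0^{-\beta}$, whatever the sizes of the other frequencies in the chain. The first assumption below covers the hypotheses of \cite[Theorem 4.2]{DS}, by Sobolev embedding. The second describes additional regularity of the forcing.

\begin{asp}\label{a:obs}
Either
\begin{itemize}
\item[i)] each $l_j$ is bounded on $H^1$, and $g\in L^q$ with $q=2$; or
\item[ii)] $d\ge2$, each $l_j$ is a point evaluation or is bounded on $H^1$, and $g\in L^q$ for some $q\in(d,\infty)$.
\end{itemize}
\end{asp}

\begin{asp}\label{a:beta}
We have $0\le\beta\le\min\{2,d\}$. In case i), $g\in H^\beta$. In case ii), $g\in H^{\beta'}$ for some $\beta'>\beta+d/2-1$.
\end{asp}

In both cases the $l_j$ are bounded on $W^{1,q}$. When $d=1$, point evaluations fall under i).

\subsection{High frequency expansions}

Write $a=\e^v$ and $b=\e^{v/2}$. For a vector field $\phi$ let $T(v)\phi=\nabla z$, where $\nabla\cdot(a\nabla z)=\nabla\cdot\phi$. Thus $\nabla p=-T(u)g$. By the Lax--Milgram lemma, $T$ is a holomorphic function of $v\in L^\infty$ on $\{\|\operatorname{Im}v\|_\infty<1\}$, and $\|T(v)\|\le2\e^{\|v\|_\infty}$. In this section $\|\cdot\|$ is the norm, or operator norm, of $L^2$. For $v\in X$ the operator $T(v)$ is self-adjoint, and Lemma \ref{l:Lq} bounds it on $L^q$.

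The operator $\Pi=T(0)$ is the Fourier multiplier $\varpi(\xi)=\xi\otimes\xi/|\xi|^2$, with $\varpi(0)=0$. We have
\[
T\Pi=T,\qquad Ta\Pi=\Pi,\qquad TaT=T,\qquad D_kT=-Tae_kT,\qquad D_0T=-T.
\]
For an operator $A$ and $J\in\Z^d$ put $A^J=e_{-J}Ae_J$. The first two identities give
\begin{equation}\label{eq:param}
T^J=\Pi^Ja^{-1}+T^JE^J,\qquad E=\Pi-a\Pi a^{-1}.
\end{equation}
The operators $\Pi^J$ are uniformly bounded on $L^q$ and have multipliers $\varpi(J+\xi)$. By density of trigonometric polynomials, $\Pi^J-\varpi(J)$ tends strongly to zero as $|J|\to\infty$, and hence so does $E^J$. Therefore, for $v\in X$,
\begin{equation}\label{eq:strong}
T^J-a^{-1}\varpi(J)\to0\quad\text{strongly on $L^q$ and on $L^2$.}
\end{equation}

For quantitative estimates we take $v\in W^M$, $M\ge1$, complex valued with $\|\operatorname{Im}v\|_\infty\le\vartheta<1$. The sign $\lesssim$ denotes an inequality up to a factor $C\e^{C\|v\|_\infty}$, where $C$ is independent of $v$, of $M$ and of all frequencies. It may depend on $\vartheta$, on $\eps$ and on the orders of chains, derivatives and expansions. Every estimate is proved for all $\vartheta<1$. By \emph{Cauchy's inequality}, an estimate for a holomorphic function of $v$ therefore passes to its derivatives in directions $h\in W^M$, with a factor $\|h\|_\infty$ for each direction.

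Let $\|\phi\|_{r,M}=\sum_{j\le r}M^{-j}\|\nabla^j\phi\|$. We say that $A(v)$ has an \emph{expansion at scale $\delta$}, with coefficients $A_j(v)$, if for all integers $r,R\ge0$
\begin{equation}\label{eq:exp}
\|A_R\phi\|_{r,M}+\Big\|\Big(A-\sum_{j<R}A_j\Big)\phi\Big\|_{r,M}\lesssim(M/\delta)^R\|\phi\|_{r+R,M}.
\end{equation}
For a positive integer $\rho$, the dilation $(U_\rho\phi)(x)=\phi(\rho x)$ preserves the $L^2$ and $L^\infty$ norms and maps $W^M$ into $W^{\rho M}$.

\begin{lemma}\label{l:exp}
Let $A$ be a product of a fixed number of factors $b^{\pm1}$, $T$ and $T^{J_i}$, where $|J_i|\ge\delta>0$. Then $A$ has an expansion at scale $\delta$ with the following properties.
\begin{itemize}
\item[i)] $A_0$ is obtained by replacing each $T^{J_i}$ by $a^{-1}\varpi(J_i)$.
\item[ii)] $A_j(U_\rho v)U_\rho=\rho^jU_\rho A_j(v)$.
\item[iii)] $A_j$ is a finite sum of operators independent of the $J_i$, each multiplied by a product of derivatives of entries of $\varpi$ at the $J_i$, of total order $j$.
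\end{itemize}
\end{lemma}

\begin{proof}
These properties pass to products, with the Cauchy product as coefficients. Indeed, writing $A_{\ge R}$ for the remainder in \eqref{eq:exp}, we have $(AA')_{\ge R}=A_{\ge R}A'+\sum_{j<R}A_jA'_{\ge R-j}$.

Bernstein's inequality gives $\|\nabla^jb^{\pm1}\|_\infty\lesssim M^j$. Together with $[\partial_{x_i},T^J]=-T^J(\partial_{x_i}a)T^J$, this shows that $b^{\pm1}$ and every $T^J$ have norm $\lesssim1$ for $\|\cdot\|_{r,M}$. To $b^{\pm1}$ and $T$ we assign the expansion with the single term $A_0=A$. Property ii) holds for $T$ by rescaling the equation which defines it.

For $\Pi^J$ we take the Taylor series of $\varpi(J+\xi)$ in $\xi$. The remainder of order $R$ is $O(|\xi|^R/|J|^R)$, by Taylor's theorem if $|\xi|\le|J|/2$ and term by term otherwise. Consequently $E^J$ has an expansion whose leading coefficient is zero. Finally, iteration of \eqref{eq:param} gives
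\begin{equation}\label{eq:iter}
T^J=\sum_{n<R}\Pi^Ja^{-1}(E^J)^n+T^J(E^J)^R.
\end{equation}
The last term obeys the remainder bound of order $R$, and the $j$th coefficient of the sum is independent of $R>j$. This defines the expansion of $T^J$.
\end{proof}

\subsection{Cancellations}\label{ssec:cancel}

For a chain $\bk$ define
\begin{gather*}
\cJ_j=\Big\{\sum_{i=j}^mQ_ik_i:\ Q_j\in\cQ,\ Q_i\in\cQ\cup\{0\}\text{ for }i>j\Big\},\\
\delta_j=\min_{J\in\cJ_j}|J|,\qquad \delta(\bk)=\min_j\delta_j,\qquad
w(\bk)=\prod_{j=0}^m\frac{|k_j|}{\max\{1,\delta_j\}}.
\end{gather*}
The weight $w$ measures how close the frequencies are to resonance. Each of its factors is at least $1$. Deleting entries of the chain cannot increase $w$ or decrease $\delta$. We put $w_0=1$ and $w_i=w(k_0,\dots,k_{i-1})$, so that $w_1=1$ and $w_{m+1}=w(\bk)$.

\begin{lemma}\label{l:cancel}
If $\delta(\bk)>0$, then $\Delta_{k_0}\cdots\Delta_{k_m}T$ has an expansion at scale $\delta(\bk)$ satisfying Lemma \ref{l:exp} ii). Its odd coefficients vanish. Its leading coefficient is $\chi(\bk)T$, where $\chi(\bk)$ is a real number independent of $v$, with $|\chi(\bk)|\le C(m)$ and $\chi(\rho\bk)=\chi(\bk)$ for positive integers $\rho$. If $d=2$, then $\chi(\bk)=0$.
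\end{lemma}

\begin{proof}
We use a Cayley transform familiar from the theory of composites \cite{EM}. Put $S=2bTb-1$ and $\theta=\tanh(h/2)$, so that $\e^h-1=2\theta/(1-\theta)$. For small $h\in L^\infty$ the resolvent identity gives
\begin{align}
T(v+h)&=T-Tb\,(\e^h-1)\big(1+bTb\,(\e^h-1)\big)^{-1}bT\notag\\
&=T-2Tb\,\theta(1+S\theta)^{-1}bT
=T+2\sum_{n\ge1}(-1)^nTb\,\theta(S\theta)^{n-1}bT.\label{eq:tanh}
\end{align}
Give the direction $e_{\pm Q_jk_j}$ the label $j^\pm$, and differentiate at $h=0$ in all $2m+2$ directions. Since $\tanh$ is odd, the result is a sum over ordered partitions $(B_1,\dots,B_n)$ of the labels into blocks of \emph{odd} size. Each term is a real constant, independent of the frequencies, times
\[
Tb\,S^{J_1}\cdots S^{J_{n-1}}\,bT,
\]
where $J_r$ is the total frequency of $B_{r+1}\cup\dots\cup B_n$. Call $r$ a cut if this set is a union of pairs $\{j^+,j^-\}$. At a cut $S^{J_r}=S$. Otherwise $J_r$ belongs to some $\cJ_j$, so $|J_r|\ge\delta(\bk)$. Thus Lemma \ref{l:exp} applies. By its part iii), changing the sign of every $Q_j$ multiplies the coefficient of order $i$ by $(-1)^i$. Hence the odd coefficients vanish on averaging over the $Q_j$.

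The cuts divide the blocks into groups, which involve disjoint sets of indices $j$. Each group contains an even number of labels, and hence an even number of blocks. Its contribution to the leading coefficient is therefore a product of an \emph{odd} number of constant matrices $2\varpi(J_r)-1$, which depend only on the $Q_jk_j$ of that group. Replacing these $Q_j$ by $QQ_j$ conjugates the product by $Q$. So its average commutes with $\cQ$ and is a scalar. Since $SbT=bT$ and $TaT=T$, the leading coefficient is $\chi(\bk)T$ with $\chi$ as stated.

If $d=2$, let $Q$ be the rotation through a right angle. Then $2\varpi(QJ)-1=-(2\varpi(J)-1)$, so each of these averages equals its own negative.
\end{proof}

For $m=0$, \eqref{eq:tanh} and $\avg_Q\varpi(Qk)=d^{-1}\mathrm{Id}$ give
\begin{equation}\label{eq:one}
\Delta_kT=\avg_Q\,Tb\,S^{Qk}\,bT,\qquad\chi(k)=\tfrac2d-1.
\end{equation}

We now choose $\gamma$, by induction on the order. If $\delta(\bk)=0$, put $\gamma(\bk)=0$. Otherwise choose $\gamma(\bk)$ so that the leading coefficient of $Y_\bk T$ vanishes:
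\[
\gamma(\bk)=\chi(\bk)-\sum_{I\subsetneq[m]}\gamma(\bk_I)\,\chi\big((k_j)_{j\in[m]\setminus I}\big).
\]
Then $|\gamma(\bk)|\le C(m)$, $\gamma(\rho\bk)=\gamma(\bk)$, and $\gamma\equiv0$ if $d=2$. We always have $\|Y_\bk T\|\lesssim1$. When $\delta(\bk)>0$ the coefficients of $Y_\bk T$ of orders $0$, $1$ and $3$ vanish, and in particular
\begin{equation}\label{eq:crude}
\|Y_\bk T(v)P^M\|\lesssim(M/\delta(\bk))^2.
\end{equation}

\subsection{The main estimate}

Since $\delta(\bk)\le|k_m|$, the decay in \eqref{eq:crude} is at best in the \emph{smallest} frequency. We need decay in the \emph{largest}.

\begin{proposition}\label{p:main}
For every $\eps>0$ and every chain $\bk$ of order $m$,
\begin{align}
\|Y_\bk T(v)P^M\|&\lesssim L_1^\eps L_0^{-2}(M+L_i)^2w_i^2,&&1\le i\le m+1,\label{eq:P1}\\
|\gamma(\bk)|&\le CL_1^\eps L_0^{-2}L_i^2w_i^2,&&1\le i\le m.\label{eq:P2}
\end{align}
\end{proposition}

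\begin{proof}
For $m=0$ this is \eqref{eq:crude}. In Steps 1 and 2 we prove, by induction on $m$, the weaker statement with $L_0^\eps$ in place of $L_1^\eps$. As $\eps$ is arbitrary, a fixed multiple of $\eps$ in an exponent is harmless.

\emph{Step 1: the case $i\le m$.} Apply \eqref{eq:split} to $T$. For its first term we use the induction hypothesis for $(k_0,\dots,k_{i-1})$ on $W^{M+L_i}$, and Cauchy's inequality. For a term with $I\ne[m]$ we use the induction hypothesis for $\gamma(\bk_I)$, at the position of the least element of $I$ which is at least $i$. This gives
\begin{equation}\label{eq:step}
\big\|\big(Y_\bk T(v)+\gamma(\bk)T(v)\big)P^M\big\|\lesssim L_0^{\eps-2}(M+L_i)^2w_i^2.
\end{equation}
If $\delta(\bk)=0$, then $\gamma(\bk)=0$. Otherwise apply \eqref{eq:step} with $v=0$ and $M=1$ to the chain $L_0\bk$, which has the same $\gamma$ and $w_i$. We have $\|T(0)P^1\|=1$, and $\|Y_{L_0\bk}T(0)P^1\|\le CL_0^{-2}$ by \eqref{eq:crude}. Hence $|\gamma(\bk)|\le CL_0^{2\eps-2}L_i^2w_i^2$. Together with \eqref{eq:step}, this proves both bounds for $i\le m$.

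\emph{Step 2: the case $i=m+1$.} Write $\delta=\max\{1,\delta(\bk)\}$ and $w=w(\bk)$, and choose $j$ with $\delta_j=\delta(\bk)$. Then $(M+L_j)w_j\le(M+\delta)w$. By Step 1, or trivially if $j=0$, we obtain
\begin{equation}\label{eq:coarse}
\|Y_\bk T(v)P^M\|\lesssim L_0^{\eps-2}(M+\delta)^2w^2\qquad\text{for all }M\ge1.
\end{equation}
This suffices if $M\ge\delta L_0^{-\eps}$. Suppose that $M<\delta L_0^{-\eps}$. Then $\delta=\delta(\bk)>1$, and $A=Y_\bk T$ has an expansion at scale $\delta$ with $A_0=A_1=0$. Take an integer $R\ge3+2/\eps$, a unit vector $\phi\in W^M$, and $\rho_0=\lceil\delta L_0^{-\eps}/M\rceil$.

For $\rho\in\{\rho_0,2\rho_0,\dots,R\rho_0\}$ we have $\rho M\le2R\delta L_0^{-\eps}$. Apply \eqref{eq:exp} and \eqref{eq:coarse} to $U_\rho v$ and $U_\rho\phi$ in $W^{\rho M}$. By Lemma \ref{l:exp} ii),
\[
\Big\|\sum_{n=2}^{R-1}\rho^nA_n(v)\phi\Big\|\lesssim L_0^{\eps-2}\delta^2w^2+L_0^{-\eps R}\lesssim L_0^{\eps-2}\delta^2w^2.
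\]
Inverting a fixed Vandermonde matrix, we find that each $\rho_0^n\|A_n(v)\phi\|$ obeys the same bound. Using \eqref{eq:exp} once more,
\[
\|A(v)\phi\|\lesssim\rho_0^{-2}L_0^{\eps-2}\delta^2w^2+(M/\delta)^R\lesssim L_0^{3\eps-2}M^2w^2.
\]
This closes the induction.

\emph{Step 3: removal of the loss in $L_0$.} Let $m\ge1$ and $\ell=4mL_1^2$. If $L_0\le\ell$ the weaker statement suffices, so let $L_0>\ell$.

By Lemma \ref{l:exp} iii), the coefficient $(Y_kT)_2$ depends on $k$ through a fixed finite dimensional space of smooth functions, homogeneous of degree $-2$. Lattice directions are dense. This space therefore has a basis $(f_n)$ such that $f_n(\kappa_{n'})$ is $1$ for $n=n'$ and $0$ otherwise, for some fixed $\kappa_{n'}\in\Z^d\setminus\{0\}$. For any quantity $Z$ depending on the first frequency $k_0$, define
\[
\cE Z=Z(k_0)-\ell^2\sum_nf_n(k_0)Z(\ell\kappa_n),
\]
and note that $|f_n(k_0)|\le CL_0^{-2}$. Then $\cE(Y_{\rho k_0}T)_2=0$ for every positive integer $\rho$. From \eqref{eq:exp} with $R=4$ we get, for $v\in W^{\rho L_1}$,
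\begin{equation}\label{eq:rich}
\|\cE Y_{\rho k_0}T(v)P^{\rho L_1}\|\lesssim(L_1/L_0)^4+\ell^2L_0^{-2}(L_1/\ell)^4\lesssim L_0^{-2}.
\end{equation}
For nonempty $I\subset[m]$, identity \eqref{eq:split} with $i=1$ gives
\begin{equation}\label{eq:rich2}
\cE Y_{\rho\bk_I}T=\Big(\prod_{j\in I}\Delta_{\rho k_j}\Big)\cE Y_{\rho k_0}T
-\sum_{\emptyset\ne I'\subset I}\cE\gamma(\bk_{I'})\Big(\prod_{j\in I\setminus I'}\Delta_{\rho k_j}\Big)T.
\end{equation}
By Cauchy's inequality, the first term on the right obeys the bound \eqref{eq:rich}.

We claim that $|\cE\gamma(\bk_I)|\le CL_0^{-2}$. For each choice $k\in\{k_0,\ell\kappa_n\}$ of first frequency we have $\delta_0\ge|k|/2$. So either $\delta(\bk_I)=0$ for all these choices, in which case $\cE\gamma(\bk_I)=0$, or $\delta(\bk_I)>0$ for all of them. In the latter case take $v=0$ in \eqref{eq:rich2}, restrict to $W^1$ and let $\rho\to\infty$. The left side tends to zero by \eqref{eq:crude}, and the claim follows by induction on $|I|$.

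Taking $\rho=1$ in \eqref{eq:rich2} now gives $\|\cE Y_\bk T(v)P^{L_1}\|\lesssim L_0^{-2}$ for $v\in W^{L_1}$. Apply the weaker statement to the chains $(\ell\kappa_n,k_1,\dots,k_m)$, whose weights are at most $2w_i$. Since $\ell^2L_0^{-2}\ell^{\eps-2}\le CL_1^{2\eps}L_0^{-2}$, we obtain \eqref{eq:P2}, and also \eqref{eq:P1} when $M\le L_1$.

Finally let $M>L_1$. Use \eqref{eq:split} with $i=1$. The case $m=0$ and Cauchy's inequality bound the first term by $M^2L_0^{-2}$, and \eqref{eq:P2} bounds the others by $L_1^{2+\eps}L_0^{-2}$. This gives \eqref{eq:P1}.
\end{proof}

\subsection{Functions of the observations}

The posterior mean and covariance are determined by prior expectations of the three functions
\begin{equation}\label{eq:test}
F=\e^{-\Phi},\qquad F=\e^{-\Phi}\,l_{K+1}(p),\qquad F=\e^{-\Phi}\,l_{K+1}(p)\,l_{K+2}(p),
\end{equation}
where $l_{K+1},l_{K+2}$ range over the unit ball of $(H^1)^*$. All constants below are uniform in these two functionals. Each $F$ has the form $\Psi(l_1(p),\dots,l_{K+2}(p))$, where every derivative of $\Psi$ has polynomial growth. Derivatives of $T$ are sums of products of $T$, $a$ and the directions. So Lemma \ref{l:Lq} shows that the $l_\nu(p)$ and $F$ satisfy Assumption \ref{a:F}. Put $\jp J=1+|J|$.

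\begin{proposition}\label{p:F}
Let Assumptions \ref{a:obs} and \ref{a:beta} hold, let $F$ be as in \eqref{eq:test}, and let $0<\eps\le1$. There is $\tau:\Z^d\to(0,\infty)$ with
\begin{equation}\label{eq:tau}
\sum_{\Lambda\le\jp J\le2\Lambda}\tau(J)\le C\Lambda^{d-\beta}\qquad(\Lambda\ge1)
\end{equation}
such that, for chains of order $m\le m_*$, $0\le t\le M\le L_m$ and real $v\in W^M$,
\begin{equation}\label{eq:YF}
|Y_{\bk,t}F(v)|\le C\e^{C\|v\|_X}M^{17}L_1^\eps L_0^{-\beta}\prod_{j=0}^m\omega_j,\qquad
\omega_j=L_j^\beta\sum_{J\in\cJ_j}\tau(J).
\end{equation}
\end{proposition}

What matters about the power of $M$ is that it does not depend on $m$.

\begin{proof}
\emph{Step 1: the function $\tau$.} Define
\[
z(\xi)=\sum_{\nu=1}^{K+2}\sum_{\zeta\ne0}\frac{|l_\nu(e_\zeta)|}{|\zeta|}\jp{\zeta-\xi}^{-5},\qquad
Z(J)=\sum_\xi z(\xi+J)|\hat g(\xi)|,\qquad \tau(J)=\jp J^{-\beta}+Z(J)^2.
\]
We may treat each $\nu$ separately. A functional bounded on $H^1$ contributes a sequence in $\ell^2$ to $z$, and a point evaluation contributes $O(\jp\xi^{-1})$. The Cauchy--Schwarz inequality gives
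\begin{equation}\label{eq:sup}
\sup_J\sum_\xi z(\xi+J)\jp\xi^\beta|\hat g(\xi)|\le C.
\end{equation}
For point evaluations this uses $\jp{\xi+J}^{-2}\jp\xi^{-2(\beta'-\beta)}\le\jp{\xi+J}^{-r}+\jp\xi^{-r}$, where $r=2+2(\beta'-\beta)>d$. In particular $Z$ is bounded.

To prove \eqref{eq:tau}, split the sum defining $Z$ at $|\xi|=\Lambda/2$. By \eqref{eq:sup} the outer part is $O(\Lambda^{-\beta})$. By the Minkowski and Cauchy--Schwarz inequalities, the squared $\ell^2$ norm of the inner part over the annulus is at most
\[
C\sum_{|\xi|\le\Lambda}\jp\xi^{-2\beta}\qquad\text{or}\qquad C\Lambda^{d-2}\sum_{|\xi|\le\Lambda}\jp\xi^{-2\beta'}
\]
for the two kinds of functional. Both are $O(\Lambda^{d-\beta})$, which proves \eqref{eq:tau}. The term $\jp J^{-\beta}$ in $\tau$ ensures that
\begin{equation}\label{eq:om}
\omega_j\ge C^{-1},\qquad w_i^\beta\le C\prod_{j<i}\omega_j.
\end{equation}

\emph{Step 2: reduction to $t=0$.} By \eqref{eq:ct}, $\gamma_t(\bk_I)-\gamma(\bk_I)$ is an integral of $\gamma$, against a measure of bounded mass, over chains which extend $\bk_I$ by frequencies $k$ with $|k|_\infty\le M$. Applying \eqref{eq:P2} at the first new position gives
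\begin{equation}\label{eq:gt}
|\gamma_t(\bk_I)-\gamma(\bk_I)|\le C\min\{1,\ M^3L_1^\eps L_0^{-2}w(\bk)^2\}.
\end{equation}
In view of \eqref{eq:om} and $\min\{1,x^2\}\le x^\beta$, it suffices to bound $Y_\bk F$.

\emph{Step 3: the chain rule.} With the labels $j^\pm$ used above, $\Delta_{k_0}\cdots\Delta_{k_m}F$ is an average over the $Q_j$ of a sum over partitions of the labels. Each term is a derivative of $\Psi$ times a product, over the blocks $B$, of factors $l_\nu(D_Bp)$, where $D_B$ is the derivative in the directions labelled by $B$. Call $j$ \emph{split} if $j^+$ and $j^-$ lie in different blocks. We fix $Q_j$ for split $j$ and take the other averages inside the blocks.

The term of $Y_\bk F$ with coefficient $\gamma(\bk_I)$ expands in the same way. Let $D_0$ stand for all labels with index in $I\cup\{0\}$. Its partitions then correspond to those partitions of all the labels in which these labels share a block. Now collect the terms belonging to one partition. If $0$ is split, there is no contribution from $\gamma$. Otherwise let $B_0$ be the block containing $0^\pm$, and let $I_0$ be the set of $j\ge1$ with $j^+,j^-\in B_0$. Exactly the sets $I\subset I_0$ contribute, and their effect is to replace $\Delta_{k_0}\prod_{j\in I_0}\Delta_{k_j}$ by $Y_{\bk_{I_0}}$ in the factor of $B_0$.

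Each factor is thus $l_\nu$ applied to the function of zero mean with gradient $-A_Bg$. Here $A_B$ is an average of derivatives of $T$, or for $B=B_0$ a derivative of $Y_{\bk_{I_0}}T$ in the directions of the split labels. Every factor, and the derivative of $\Psi$, is bounded by $C\e^{C\|v\|_X}$. We improve this for at most three blocks.

\emph{Step 4: frequency localization.} Let $J_B$ be the total frequency of $B$, and let $A_B(\zeta,\xi)$ be the Fourier matrix of $A_B$. Translating $v$ by $x$ multiplies $A_B(\zeta,\xi)$ by $e_{\zeta-\xi-J_B}(x)$. Differentiating five times in $x$, and using the inequalities of Cauchy and Bernstein, we get
\[
|A_B(\zeta,\xi)|\lesssim M^5\jp{\zeta-\xi-J_B}^{-5}.
\]
Hence the factor of $B$ is $\lesssim M^5Z(J_B)$.

Let $i$ be the least split index, with $i=m+1$ if there is none, and suppose that $i\ge1$. Apply \eqref{eq:P1} to $\bk_{I_0}$, at the position following its last entry of index less than $i$, on the space $W^{M+L_i+|\xi|_\infty}$. This space contains $v$, $e_\xi$ and all split directions. By Cauchy's inequality,
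\[
|A_{B_0}(\zeta,\xi)|\lesssim\min\{1,\ L_1^\eps L_0^{-2}M^2(L_i+|\xi|)^2w_i^2\}\le M^2L_1^\eps L_0^{-\beta}(L_i+|\xi|)^\beta w_i^\beta.
\]
This holds for complex $v$, so the translation argument again supplies the extra factor $M^5\jp{\zeta-\xi-J_{B_0}}^{-5}$. By \eqref{eq:sup}, the factor of $B_0$ is
\begin{equation}\label{eq:B0}
\lesssim M^7L_1^\eps L_0^{-\beta}w_i^\beta\big(1+L_i^\beta Z(J_{B_0})\big).
\end{equation}

If $i=m+1$, then $L_i=1$, and \eqref{eq:B0} and \eqref{eq:om} give the required bound. If $i\le m$, let $B_\pm$ be the blocks containing $i^\pm$. Their total frequencies lie in $\cJ_i$, so
\[
L_i^\beta Z(J_{B_+})Z(J_{B_-})\le\omega_i.
\]
For $i=0$, the product of these two factors is therefore $\lesssim M^{10}L_0^{-\beta}\omega_0$. For $1\le i\le m$, multiply \eqref{eq:B0} by the bounds for those of $B_\pm$ which differ from $B_0$. As $Z$ is bounded, the result is $\lesssim M^{17}L_1^\eps L_0^{-\beta}w_i^\beta\omega_i$. In each case \eqref{eq:om} completes the proof.
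\end{proof}

\section{Weak approximation of the posterior}\label{sec:post}

\subsection{The leading term}

Put $\Theta(u)=\cG(u)\cdot\Gamma^{-1}(y-\cG(u))$, and define
\[
\bar p_1=\bar p+\E^{\mu^y}\big[\Theta\,(p-\bar p)\big],\qquad
\cC_1=2\cC+\E^{\mu^y}\big[\Theta\,\big((p-\bar p)\otimes(p-\bar p)-\cC\big)\big].
\]

\begin{theorem}\label{t:lead}
Let $s>d/2$ and let Assumption \ref{a:obs} hold. Then, in $H^1$ and in operator norm respectively,
\[
\bar p-\bar p^N=\big(\tfrac1d-\tfrac12\big)\sigma_N^2\,\bar p_1+o(\sigma_N^2),\qquad
\cC-\cC^N=\big(\tfrac1d-\tfrac12\big)\sigma_N^2\,\cC_1+o(\sigma_N^2).
\]
Suppose also that $d\in\{1,3\}$, $\nabla\cdot g\ne0$ and $\Gamma=r\Gamma_0$, with $y$ and $\Gamma_0$ fixed. For all $r$ outside a discrete subset of $(0,\infty)$, both errors have exact order $N^{-(2s-d)}$.
\end{theorem}

\begin{proof}
For $F$ in \eqref{eq:test},
\[
\Delta_kF=\sum_\nu\Psi_\nu\,l_\nu(\Delta_kp)+\avg_Q\sum_{\nu,\nu'}\Psi_{\nu\nu'}\,l_\nu(D_{Qk}p)\,l_{\nu'}(D_{-Qk}p).
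\]
Fix $u\in X$. By \eqref{eq:strong} and \eqref{eq:one}, $\Delta_kp\to(\frac2d-1)p$ in $W^{1,q}$ as $|k|\to\infty$. Since $D_0p=-p$, the first sum tends to $(1-\frac2d)D_0F$.

For the second sum write $l_\nu(\cdot)=\int z_\nu\cdot\nabla(\cdot)$ with $z_\nu\in L^{q'}$. Then $l_\nu(D_kp)=-\int e_k\,\e^u\,Tz_\nu\cdot\nabla p$, and the Riemann--Lebesgue lemma gives
\[
\sigma_N^{-2}\sum_{|k|_\infty>N}\lambda_k|l_\nu(D_kp)|^2\to0.
\]
This is uniform over $z_\nu$ in a bounded subset of $L^2$. To see this, write $\nabla p=\phi_1+\phi_2$ with $\phi_1$ bounded and $\phi_2$ small in $L^2$. By Bessel's inequality and $\lambda_k\le CN^{-d}\sigma_N^2$, the expression is at most $C(u)(N^{-d}\|\phi_1\|_\infty^2+\|\phi_2\|_{L^2}^2)$. Dominated convergence in \eqref{eq:first} now gives
\[
\E F(u)-\E F(u^N)=\big(\tfrac12-\tfrac1d\big)\sigma_N^2\,\E D_0F(u)+o(\sigma_N^2),
\]
uniformly in $l_{K+1},l_{K+2}$. Since $\E\e^{-\Phi}>0$ and $D_0\Phi=\Theta$, the two expansions follow from the quotient rule.

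Both $\bar p_1$ and $\cC_1$ are real analytic in $r>0$. As $r\to\infty$ they tend to the prior mean and to twice the prior covariance of $p$. The prior mean is nonzero because
\begin{equation}\label{eq:energy}
-\int g\cdot\nabla p=\int\e^u|\nabla p|^2>0.
\end{equation}
If the prior covariance vanished, $p$ would be constant on the support of $\mu_0$, which contains all real trigonometric polynomials of zero mean. Then $\Pi(e_k\nabla p)=-\nabla D_kp=0$ at $u=0$ for all $k\ne0$. Letting $k\to\infty$ along each axis gives $\nabla p=0$, contradicting \eqref{eq:energy}. So $\bar p_1$ and $\cC_1$ have only isolated zeros in $r$.
\end{proof}

\subsection{Superconvergence}

Fix $\eps=\min\{1,(2s-d)/5\}$ and $m_*=\lceil17/\eps\rceil$, and let $c_N$ be given by \eqref{eq:ct}. Let $\bar p_*^N$ and $\cC_*^N$ be the mean and covariance obtained on replacing $u$ by $u^N+c_N$ in $\Phi$ and in $p$. As $p(u^N+c_N)=\e^{-c_N}p(u^N)$, this only rescales the forcing in the truncated model. The following is our main result.

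\begin{theorem}\label{t:main}
Let $s>d/2$ and let Assumptions \ref{a:obs} and \ref{a:beta} hold. Then
\[
\|\bar p-\bar p_*^N\|_{H^1}+\|\cC-\cC_*^N\|\le CN^{-(2s-d+\beta)}.
\]
The constants $c_N=(\frac12-\frac1d)\sigma_N^2+o(\sigma_N^2)$ depend only on $N$ and the prior. For $d=2$ they vanish, so that the unmodified truncation satisfies
\[
\|\bar p-\bar p^N\|_{H^1}+\|\cC-\cC^N\|\le CN^{-(2s-2+\beta)},\qquad0\le\beta\le2.
\]
\end{theorem}

\begin{proof}
Let $F$ be as in \eqref{eq:test}. Start from \eqref{eq:top}, with integration variable $t_0$, and apply \eqref{eq:rec} repeatedly with $t'=0$ and $c=c_{t_0}$. This expresses $\E F(u)-\E F(u^N+c_N)$ as a sum over chains with $L_0>N$ and order $m\le m_*$. A chain has weight $\prod_j(\lambda_{k_j}/2)$, and is integrated over times $t_j$ in subsets of $(L_j-1,L_j]$. The integrand is
\[
Y_{\bk,0}F(c_{t_0})\quad\text{if }m<m_*,\qquad\qquad \E Y_{\bk,t_m}F(u^{t_m}+c_{t_0})\quad\text{if }m=m_*.
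\]
In the first case we use \eqref{eq:YF} with $M=1$. In the second we use it with $M=L_m$, together with \eqref{eq:fern}, and note that $M^{17}\le\prod_{j=1}^mL_j^\eps$ by the choice of $m_*$. In both cases each $L_j$, $j\ge1$, appears with exponent at most $2\eps$. It therefore suffices to prove, for each $m$,
\begin{equation}\label{eq:sum}
\sum_{\bk:\,L_0>N}\lambda_{k_0}L_0^{-\beta}\omega_0\prod_{j=1}^m\lambda_{k_j}L_j^{3\eps}\omega_j\le CN^{d-2s-\beta}.
\end{equation}

The weight $\omega_j$ depends only on $k_j,\dots,k_m$. For fixed $k_{j+1},\dots,k_m$ we claim that
\begin{equation}\label{eq:shell}
\sum_{\Lambda\le|k_j|_\infty<2\Lambda}\omega_j\le C\Lambda^d\log(2+L_{j+1})\le C\Lambda^dL_{j+1}^\eps.
\end{equation}
For fixed matrices $Q_i$, the map $k_j\mapsto J=\sum_{i\ge j}Q_ik_i$ is injective. If $\Lambda\ge2mL_{j+1}$, then $\jp J\asymp\Lambda$ and \eqref{eq:tau} gives the claim. Otherwise $\jp J\le C\Lambda\le C'L_{j+1}$, and we sum \eqref{eq:tau} over $O(\log(2+L_{j+1}))$ dyadic annuli, using $\beta\le d$.

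By \eqref{eq:shell}, the sum over $k_0$ in \eqref{eq:sum} is at most $CN^{d-2s-\beta}L_1^\eps$. Since $4\eps<2s-d$, we also have $\sum_{k_j}\lambda_{k_j}L_j^{4\eps}\omega_j\le CL_{j+1}^\eps$. Summing over $k_1,\dots,k_m$ in turn proves \eqref{eq:sum}.

Thus $|\E F(u)-\E F(u^N+c_N)|\le CN^{d-2s-\beta}$. The normalizing constants are positive and converge to $\E\e^{-\Phi}>0$. Forming quotients and taking the supremum over $l_{K+1},l_{K+2}$ gives the error bound. For $d=2$ we have $\gamma\equiv0$, and hence $c_N=0$. The asymptotic form of $c_N$ follows by comparing the error bound with Theorem \ref{t:lead} for smooth nontrivial forcing and $\cG=0$, since then $\bar p^N_*=\e^{-c_N}\bar p^N$ and $\bar p_1=\bar p\ne0$.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{t:low}
Let $s>d/2$.
\begin{itemize}
\item[i)] Let Assumption \ref{a:obs} hold, with $g$ smooth and $\nabla\cdot g\ne0$. For every $y$ and $\Gamma$ there is $C$ such that $\|\cC-\cC_*^N\|\ge C^{-1}N^{-2s}$ for all $N\ge1$.
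\item[ii)] Let $d\in\{2,3\}$ and $\cG=0$. Let $g=\cos(\ell x_1)\mathbf e$, where $\ell$ is an integer and $\mathbf e$ is the first coordinate vector. There are $C$ and $\ell_0$, depending only on the prior, such that
\[
\|\bar p-\bar p_*^N\|_{H^1}\ge C^{-1}\ell^2N^{-(2s-d+2)}\qquad\text{whenever }\ell_0\le\ell\le N/\ell_0.
\]
\end{itemize}
\end{theorem}

By i), in the plane $\|\cC-\cC^N\|\asymp N^{-2s}$ for all smooth nontrivial forcing and all data. Part ii) with $\ell$ fixed shows that further smoothness of $g$ cannot raise the exponent in Theorem \ref{t:main} beyond $2s-d+2$. With $\ell=\lfloor N/\ell_0\rfloor$ it shows that the linear map $g\mapsto\bar p-\bar p^N_*$, from $H^\beta$ to $H^1$, has norm at least $C^{-1}N^{-(2s-d+\beta)}$. By the uniform boundedness principle, no rate which is $o(N^{-(2s-d+\beta)})$ holds for every $g\in H^\beta$.

\begin{proof}[Proof of Theorem \ref{t:low}]
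\emph{i)} By \eqref{eq:energy}, $\bar p$ has a nonzero Fourier coefficient at some $\zeta\ne0$. Put $V_J=|J|^{-1}J\cdot\widehat{\nabla p}(J)$ and $k=J-\zeta$. Since $D_k\nabla p=-e_JT^J(\e^ue_{-\zeta}\nabla p)$, the limit \eqref{eq:strong} gives
\[
\E^{\mu^y}D_kV_J=-|J|^{-1}J\cdot\widehat{\nabla\bar p}(\zeta)+o(1)\qquad\text{as }|J|\to\infty.
\]
This is bounded away from zero for large $J$ in the cone $J\cdot\zeta\ge\frac12|J||\zeta|$. On the other hand, Gaussian integration by parts gives
\[
|\E^{\mu^y}D_kV_J|=\big|\E^{\mu^y}\big[(V_J-\E^{\mu^y}V_J)(\lambda_k^{-1}\hat u(-k)+D_k\Phi)\big]\big|
\le C\lambda_k^{-1/2}(\Var V_J)^{1/2},
\]
because the posterior density is bounded. So for large $\Lambda$ the posterior variances of the $V_J$, summed over the part of the cone where $\Lambda N\le|J|\le2\Lambda N$, total at least $C^{-1}(\Lambda N)^{d-2s}$.

Now take $v=u^N+c_N$ and an integer $r>s-d/2$. A spatial derivative of $Tg$ of order $r$ is a sum of terms of the form $T(\nabla^{j_1}a)T\cdots(\nabla^{j_n}a)T\nabla^{j_0}g$ with $\sum j_i=r$. The chain rule and the Gagliardo--Nirenberg inequality give
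\[
\|\nabla^ja\|_{L^{4r/j}}\lesssim(1+\|v\|_{W^{r,4}})^{j/r},\qquad1\le j\le r.
\]
By H\"older's inequality and Lemma \ref{l:Lq}, with exponents between $2$ and $4$, it follows that $\|\nabla p(v)\|_{H^r}\le C\e^{C\|v\|_X}(1+\|v\|_{W^{r,4}})$. Pointwise Gaussian moments give $\E\|v\|^4_{W^{r,4}}\le CN^{2(2r+d-2s)}$. The approximate posterior densities are bounded uniformly in $N$. Hence the approximate variances of all the $V_J$ with $|J|\ge\Lambda N$ total at most
\[
C(\Lambda N)^{-2r}\,\E\|\nabla p(v)\|_{H^r}^2\le C\Lambda^{-2r}N^{d-2s}.
\]
Fix $\Lambda$ large. Since $2r>2s-d$, the two variances differ by at least $C^{-1}N^{-2s}$ for one of the $O(N^d)$ values of $J$ considered. The real and imaginary parts of $V_J$ are functionals of norm at most one on $H^1$, and i) follows.

\emph{ii)} Put $\xi=\ell\mathbf e$ and $F(v)=\int\mathbf e\cdot T^\xi(v)\mathbf e$. By stationarity, $\E T(u)$ and $\E T(u^N+c_N)$ are Fourier multipliers. Hence $\|\nabla(\bar p-\bar p_*^N)\|_{L^2}=2^{-1/2}|\mathsf d_N|$, where $\mathsf d_N=\E F(u)-\E F(u^N+c_N)$.

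By \eqref{eq:P1} with $i=m+1$ and \eqref{eq:gt}, the function $\ell^{-2}F$ satisfies \eqref{eq:YF} with $\beta=2$ and $\tau(J)=\jp J^{-2}$, uniformly in $\ell$. Let $\Lambda\le N$ be a positive integer. Repeat the proof of Theorem \ref{t:main}, but take $t'=\Lambda$ in the first application of \eqref{eq:rec}. All chains of positive order then have $L_1>\Lambda$, and the spare factor $L_1^\eps$ in \eqref{eq:sum} gives
\begin{equation}\label{eq:dN}
\mathsf d_N=\int_N^\infty\e^{-c_t}\,\Sigma_t\,\E Y_{k,\Lambda}F(u^\Lambda)\ud t+O\big(\Lambda^{-\eps}\ell^2N^{d-2s-2}\big).
\end{equation}

Let $v=u^\Lambda$ and $\ell\le|k|/2$. In the next estimates the implied constants are $C(\Lambda)\e^{C\|v\|_\infty}$. By \eqref{eq:one} and \eqref{eq:gt},
\[
Y_{k,\Lambda}F(v)=\avg_Q\int\bar\psi\cdot\big(S^{\xi+Qk}-\tfrac2d+1\big)\psi+O(|k|^{-2}),\qquad\psi=bT^\xi\mathbf e.
\]
Lemma \ref{l:exp} gives $\psi=b^{-1}\mathbf e+O(\ell^{-1})$ in $H^2$. Expand $S^J$ with $R=2$. The remainder contributes $O(|k|^{-2})$. The first order coefficient is odd and homogeneous of degree $-1$ in $J$, so on pairing $Q$ with $-Q$ it contributes $O(\ell|k|^{-2})$. What is left is the matrix $2\avg_Q(\varpi(\xi+Qk)-\varpi(Qk))$, which has size $O(\ell^2|k|^{-2})$.

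In the Taylor series of $\mathbf e\cdot\varpi(k+\xi)\mathbf e$, the second order term is $\ell^2|k|^{-2}(1-\varrho)(1-4\varrho)$, where $\varrho=(k\cdot\mathbf e)^2/|k|^2$. Averaging over $\cQ$, which removes the odd terms, we find
\begin{equation}\label{eq:Xi}
Y_{k,\Lambda}F(v)=\frac{2\ell^2}{|k|^2}\,\Xi(k)\int\e^{-v}+O\Big(\frac{\ell}{|k|^2}+\frac{\ell^4}{|k|^4}\Big),\qquad
\Xi(x)=1-\frac5d+\frac4d\sum_{i=1}^d\frac{x_i^4}{|x|^4}.
\end{equation}
By convergence of Riemann sums,
\[
N^{2s+2-d}\sum_{|k|_\infty>N}\frac{\Xi(k)}{|k|^{2s+2}}\ \longrightarrow\
I_*=\frac{2d}{2s+2-d}\int_{[-1,1]^{d-1}}\frac{\Xi(1,z)}{(1+|z|^2)^{s+1}}\ud z.
\]
For $d=2$ the substitution $z=\tan\theta$ turns the last integral into $\int_0^{\pi/4}\cos4\theta\,\cos^{2s}\theta\ud\theta$. This is positive because $\cos^{2s}\theta$ is decreasing. For $d=3$ we have $\Xi(1,z)\ge\frac43(\frac12-|z|^2)(1+|z|^2)^{-2}$, and this lower bound is negative outside the square. So the integral is at least
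\[
\frac43\int_{\R^2}\frac{\frac12-|z|^2}{(1+|z|^2)^{s+3}}\ud z=\frac{2\pi(s-1)}{3(s+1)(s+2)}>0.
\]
Thus $I_*>0$. Since $\E\int\e^{-v}\ge1$ and $c_t\to0$, equations \eqref{eq:dN} and \eqref{eq:Xi} give
\[
\ell^{-2}N^{2s+2-d}\,\mathsf d_N\ge\lambda_*I_*-C\Lambda^{-\eps}-C(\Lambda)\big(\ell^{-1}+\ell^2N^{-2}+o(1)\big)
\]
as $N\to\infty$, uniformly in $\ell\le N/2$. Choose first $\Lambda$ and then $\ell_0$ large, noting that $N\ge\ell_0^2$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have found the sharp rate in the weak approximation theorem of \cite{DS}, for all $s>d/2$. With smooth forcing it is $N^{-(2s-d)}$ for $d=1,3$ and $N^{-2s}$ for $d=2$. In three dimensions one constant, independent of the forcing and the data, improves the rate from $N^{-(2s-3)}$ to $N^{-(2s-1)}$. The proofs rely on periodicity and on the cubic symmetry of the prior and of the cutoff. Domains with boundary and anisotropic priors are not covered; for the latter one would expect the correction to be matrix valued.

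\appendix
\section{Appendix}

We need a periodic version of the $W^{1,q}$ estimate in \cite[Appendix A]{DS}, and include a short proof.

\begin{lemma}\label{l:Lq}
For $1<q<\infty$ there is $C$ such that $\|T(v)\|_{L^q\to L^q}\le C\e^{C\|v\|_X}$ for all $v\in X$.
\end{lemma}

\begin{proof}
By duality we may take $q\le2$. The entries of $\Pi$ are second order periodic Riesz transforms. They are bounded on $L^q$, and their kernels are $O(|x-x'|^{-d})$ off the diagonal. Hence $E=\Pi-a\Pi a^{-1}$ is an integral operator whose kernel is bounded by
\[
C|x-x'|^{-d}\,|1-a(x)/a(x')|\le C\e^{C\|v\|_X}|x-x'|^{\alpha-d}.
\]
By Young's inequality it maps $L^{q_1}$ to $L^{q_2}$ whenever $0\le1/q_1-1/q_2<\alpha/d$. So a fixed power of $E$ maps $L^q$ to $L^2$, with norm at most $C\e^{C\|v\|_X}$. The result follows from \eqref{eq:iter} with $J=0$, the $L^2$ bound on $T$, and the inclusion $L^2\subset L^q$.
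\end{proof}

\end{document}
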